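# Correlation Functions in Stochastic Inflation with Spatially Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-perturbative formulas for correlation functions in the stochastic-$\delta N$ formalism assume that two points receive identical noises up to some time and independent noises afterwards. We remove this approximation in single-field slow-roll inflation, for any smooth potential. The Wiener chaos expansion of the first passage time gives the power spectrum, and all higher correlation functions at arbitrary momenta, as convergent series built from the one-point Fokker–Planck problem. We obtain a non-perturbative bound on the leakage of small-scale power to large scales, and recover the standard spectrum at weak noise. We also prove that the power above a wavenumber $K$ decays as $1/K$, with an explicit coefficient, whenever the lowest Fokker–Planck eigenvalue $\Lambda_1$ exceeds one. This covers every model with a finite mean final volume. The usual approximation predicts $K^{-\Lambda_1}$ instead.

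## 1 Introduction

Inflation stretches vacuum fluctuations to cosmological distances, where they become the seeds of structure. When they are large enough to modify the background, they are commonly followed with the stochastic formalism [1, 2]. We set the reduced Planck mass to one and write $v=V/(24\pi^2)$ for the rescaled potential. In slow roll, the coarse-grained inflaton at the comoving point $\mathbf x$ obeys the Itô equation

$$
d\varphi_{\mathbf x}=-\frac{v'}{v}\,dN+\sqrt{2v}\;dW_{\mathbf x},\tag{1.1}
$$

where $N$ counts $e$-folds and $W_{\mathbf x}$ is a Brownian motion. The curvature perturbation $\zeta$ is the fluctuation of the local duration of inflation $\mathcal N(\mathbf x)$ [3].

Vennin and Starobinsky [4] computed all moments of $\mathcal N$ by quadratures. They deduced the power spectrum and local non-Gaussianity by differentiating these moments with respect to $\langle\mathcal N\rangle$. The full distribution of $\mathcal N$ and its exponential tail followed [5, 6]. These distributions refer to a single point, and converting them into spectra as in Ref. [4] requires a one-to-one relation between field values and scales. Ando and Vennin [7] showed that this relation fails when diffusion is strong, and replaced it with a description in terms of branching trajectories. Their approach has been extended to coarse-grained fields [8], to volume-weighted two-point statistics [9] and, by Monte Carlo methods, to the squeezed bispectrum [10].

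Branching trajectories only approximate the spatial correlations of the noise. To our knowledge, the true correlations have been kept in non-perturbative calculations of $\zeta$ only on the lattice [11]. The purpose of this paper is to keep them analytically.

Section 2 specifies the noise and explains what the branching approximation misses. Section 3 expresses $\zeta$ in terms of the Gaussian modes that drive it. Section 4 contains the results: the power spectrum (4.3), the decoupling bound (4.6), all higher correlation functions (4.10), and the short-distance laws (4.15) and (4.16). We conclude in section 5. Appendix A proves an estimate on neighbouring trajectories.

## 2 The Spatial Correlation Issue

We coarse grain at a fixed physical length, so the comoving cutoff is $k_\sigma(N)=k_0e^N$. The accumulated noise is the sum of the modes that have crossed it,

$$
W_{\mathbf x}(N)=\int_{k_0<q<k_\sigma(N)}\frac{d^3q}{\sqrt{4\pi q^3}}\,e^{i\mathbf q\cdot\mathbf x}\,\alpha(\mathbf q),\tag{2.1}
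$$

where $\alpha$ is Gaussian, $\alpha(-\mathbf q)=\alpha^*(\mathbf q)$ and $\langle\alpha(\mathbf q)\alpha(\mathbf q')\rangle=\delta(\mathbf q+\mathbf q')$. With $r=|\mathbf x-\mathbf y|$ and $j_0(z)=\sin z/z$, this gives the standard covariance [2, 11]

$$
\langle dW_{\mathbf x}\,dW_{\mathbf y}\rangle=j_0[k_\sigma(N)r]\,dN .\tag{2.2}
$$

The branching, or *tree*, approximation replaces $j_0(z)$ by the step function $\Theta(1-z)$. The same replacement is made in the Fourier transform, so that the spectrum is read off as $-d\xi/d\ln r$ at $r=1/k$, where $\xi$ is the two-point function [7].

For a quantity linear in the noise, the two replacements compensate exactly. For a product of two modes $q_1<q_2$, they do not. The true correlator is $j_0(q_1r)j_0(q_2r)$, whose power is spread between $q_2-q_1$ and $q_2+q_1$. The approximation gives $\Theta(1-q_2r)$ and puts all the power at $q_2$. Its error therefore lies in the non-linear terms, which are those the stochastic formalism is meant to capture.

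Below, "exact" means exact for Eqs. (1.1) and (2.1). Positions and wavenumbers are comoving on the initial flat slice, and averages are not volume weighted. This is the convention of Ref. [11], and corresponds to the forward formulation of Ref. [10].

## 3 Method

If $\zeta(\mathbf x)$ were a function of a single Gaussian variable at $\mathbf x$, its correlators would follow from a Hermite expansion, as worked out by Veermäe [12]. A first passage time depends on the whole history of the noise, so that result does not apply.

The analogue of the Hermite expansion for histories is the Wiener chaos expansion. Its coefficients play the role of the multi-point propagators of large-scale structure [13]. Veretennikov and Krylov [14] expressed them through the transition semigroup for solutions of stochastic equations, and Riabov [15] gave a version for stopped Brownian motion. We follow their idea, and derive the form needed here.

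### 3.1 The Stochastic-$\delta N$ Formalism

Let $v$ be smooth and strictly positive on a finite interval $[\phi_1,\phi_2]$. At $N=0$ the field takes a uniform interior value $\phi_*$. As in Ref. [4], inflation ends at $\mathbf x$ at the first time $\mathcal N(\mathbf x)$ when $\varphi_{\mathbf x}$ reaches $\phi_1$ or $\phi_2$, and

$$
\zeta(\mathbf x)=\mathcal N(\mathbf x)-\langle\mathcal N\rangle .
$$

We use three operators on functions of the field,

$$
L=v\,\partial_\phi^2-\frac{v'}{v}\,\partial_\phi,\qquad D=\sqrt{2v}\,\partial_\phi,\qquad (T_Nh)(\phi)=\big\langle h[\varphi(N)]\,\mathbf 1_{\mathcal N>N}\big\rangle_\phi ,\tag{3.1}
$$

where the subscript denotes the starting point. For $N>0$, $T_Nh$ is smooth, vanishes at both endpoints and solves $\partial_NT_Nh=LT_Nh$.

With these boundary conditions, $-L$ is self-adjoint for the weight $e^{1/v}/v$. We call its orthonormal eigenfunctions $\psi_j$ and its eigenvalues $0<\Lambda_1<\Lambda_2<\cdots$. The probability that $\mathcal N>N$ decays as $e^{-\Lambda_1N}$, so all moments of $\zeta$ are finite.

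The moments $M_p(\phi)=\langle\mathcal N^p\rangle_\phi$, $p\ge1$, solve $LM_p=-pM_{p-1}$ with $M_0=1$, and vanish at the endpoints. In particular, $f=M_1$ satisfies [4]

$$
f'(\phi)=\int_\phi^{\bar\phi}\frac{dy}{v(y)}\exp\left[\frac1{v(y)}-\frac1{v(\phi)}\right],\tag{3.2}
$$

where $\bar\phi$ is the point at which $f$ is maximal.

### 3.2 Computational Programme

The field $\zeta(\mathbf x)$ depends on the noise at $\mathbf x$ only, through a functional that is the same at every point. We first determine this functional, which is a one-point problem. Spatial correlations then follow from Wick contractions with the covariance (2.2).

### 3.3 Wiener Chaos Analysis

Every square-integrable functional $Y$ of a Brownian motion has a unique expansion [16]

$$
Y=\langle Y\rangle+\sum_{n\ge1}\int_{0<N_1<\dots<N_n}\Gamma_n(N_1,\dots,N_n)\,dW(N_1)\cdots dW(N_n).\tag{3.3}
$$

It converges in mean square, its terms are orthogonal, and the variance of $Y$ is $\sum_n\int\Gamma_n^2$. Integrals of $\Gamma_n^2$ always run over ordered times.

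Suppose that $Y=\langle Y\rangle+\int y_N\,dW(N)$. The Itô isometry then shows that the $n$-th kernel of $Y$ is the $(n-1)$-th kernel of $y_{N_n}$, the zeroth kernel being the mean. This gives a recursion for the kernels.

#### 3.3.1 Vertices

Equation (1.1) has a strong solution, so $\zeta(\mathbf x)$ is a square-integrable functional of $W_{\mathbf x}$. Since $Lf=-1$ and $f$ vanishes at the endpoints, Itô's lemma gives

$$
\zeta=\int_0^\infty \mathbf 1_{\mathcal N>N}\,Df[\varphi(N)]\,dW(N).\tag{3.4}
$$

Now let $h$ be any smooth function, not necessarily zero at the endpoints. For $N'<N$, the conditional mean of $\mathbf 1_{\mathcal N>N}h[\varphi(N)]$ given the history up to $N'$ is $\mathbf 1_{\mathcal N>N'}(T_{N-N'}h)[\varphi(N')]$. Itô's lemma applies to this expression, because $T_{N-N'}h$ is smooth and vanishes at the endpoints. As $N'\to N$ the conditional mean converges in mean square, and we find

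$$
\mathbf 1_{\mathcal N>N}\,h[\varphi(N)]=T_Nh(\phi_*)+\int_0^N\mathbf 1_{\mathcal N>N'}\,(DT_{N-N'}h)[\varphi(N')]\,dW(N').\tag{3.5}
$$

The new integrand has the same form as the left-hand side. Starting from Eq. (3.4) and using the recursion, we obtain all the kernels of $\zeta$:

$$
\Gamma_n(N_1,\dots,N_n)=\big[T_{N_1}\,D\,T_{N_2-N_1}\,D\cdots T_{N_n-N_{n-1}}\,Df\big](\phi_*).\tag{3.6}
$$

We call them vertices. We also regard them as symmetric functions of the wavenumbers $q_i=k_0e^{N_i}$, equal to zero if some $q_i<k_0$.

Expanding each $T$ on the eigenfunctions makes the momentum dependence explicit. With $q_0=k_0<q_1<\dots<q_n$,

$$
\Gamma_n=\sum_{j_1,\dots,j_n}\psi_{j_1}(\phi_*)\,D_{j_1j_2}\cdots D_{j_{n-1}j_n}\,d_{j_n}\prod_{i=1}^n\left(\frac{q_{i-1}}{q_i}\right)^{\Lambda_{j_i}},\tag{3.7}
$$

where $D_{ij}=\langle\psi_i|D\psi_j\rangle$ and $d_j=\langle\psi_j|Df\rangle$. The sum converges absolutely, since $\Lambda_j$ grows as $j^2$ and the coefficients grow at most polynomially.

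Two sum rules follow from orthogonality, applied to $\zeta$ and to the integrand of Eq. (3.4). With $w_n=\int\Gamma_n^2$, they read

$$
\sum_{n\ge1}w_n=\langle\delta\mathcal N^2\rangle,\qquad \sum_{n\ge1}\int\Gamma_n^2\,\delta(N_n-N)=T_N\big[(Df)^2\big](\phi_*).\tag{3.8}
$$

Here $\langle\delta\mathcal N^2\rangle=M_2(\phi_*)-f^2(\phi_*)$ is the variance computed in Ref. [4].

#### 3.3.2 Soft Vertices

For any smooth $h$, one has $(e^{1/v}h')'=e^{1/v}Lh/v$. Integrating from $\phi$ to $\bar\phi$ and using Eq. (3.2) gives

$$
Dh(\phi)=-Df(\phi)\int\nu_\phi(dy)\,Lh(y)+e^{1/v(\bar\phi)-1/v(\phi)}\sqrt{2v(\phi)}\;h'(\bar\phi).
$$

Here $\nu_\phi$ is the weight $e^{1/v}dy/v$, restricted to the interval between $\phi$ and $\bar\phi$ and normalised to one.

Let $0<N_{\rm s}<N_1<\dots<N_n$, and take $h(y)$ to be $\Gamma_n(N_1-N_{\rm s},\dots,N_n-N_{\rm s})$ with starting point $y$. A common shift of the $N_i$ affects only the leftmost $T$ in Eq. (3.6), so $Lh=\sum_i\partial h/\partial\ln q_i$. Therefore

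$$
\Gamma_{n+1}(N_{\rm s},N_1,\dots,N_n)=T_{N_{\rm s}}\!\left[-Df\int\nu_\phi(dy)\sum_i\frac{\partial h(y)}{\partial\ln q_i}+e^{1/v(\bar\phi)-1/v}\sqrt{2v}\,h'(\bar\phi)\right]\!(\phi_*).\tag{3.9}
$$

Up to the last term, the softest mode acts on the others as a dilatation, averaged with the weight $\nu_\phi$. This identity is exact, and needs no hierarchy between the momenta.

## 4 Results

### 4.1 Power Spectrum

Applying the Itô isometry with the covariance (2.2) to the expansions of $\zeta(\mathbf x)$ and $\zeta(\mathbf y)$ gives

$$
\xi(r)\equiv\langle\zeta(\mathbf x)\zeta(\mathbf y)\rangle=\sum_{n\ge1}\int\Gamma_n^2\prod_{i=1}^nj_0(q_ir).\tag{4.1}
$$

By Eq. (3.8), the series converges absolutely and uniformly in $r$.

The product of Bessel functions is the characteristic function of $\mathbf q_1+\dots+\mathbf q_n$, where the vectors have independent isotropic directions. The projection of $\mathbf q_i$ on an axis is uniform on $[-q_i,q_i]$. If $g$ is the convolution of these uniform densities, the length $k$ of the sum has density $-2k^2g'(k)$ per unit $\ln k$. For $n\ge2$ this is the random-flight density [17]

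$$
p_n(k)=\frac{k^2}{2^{n-1}(n-2)!\,q_1\cdots q_n}\sum_{\eta_i=\pm1}\eta_1\cdots\eta_n\Big(\sum_i\eta_iq_i-k\Big)_+^{n-2},\tag{4.2}
$$

with $z_+^m=z^m\Theta(z)$. The spectrum is defined by $\xi(r)=\int\mathcal P_\zeta(k)j_0(kr)\,d\ln k$, and we conclude that

$$
\boxed{\;\mathcal P_\zeta(k)=\Gamma_1^2(k)+\sum_{n\ge2}\int_{0<N_1<\dots<N_n}d^nN\;\Gamma_n^2(N_1,\dots,N_n)\,p_n(k).\;}\tag{4.3}
$$

Every term is non-negative. The spectrum $\mathcal P_\zeta^{(n)}$ truncated at order $n$ is thus a lower bound, and its total error is known:

$$
\int\big|\mathcal P_\zeta-\mathcal P_\zeta^{(n)}\big|\,d\ln k=\langle\delta\mathcal N^2\rangle-\sum_{j\le n}w_j=O(n^{-1/2}).\tag{4.4}
$$

The rate is proved in appendix A.2. Convergence does not require the noise to be weak.

The tree approximation can now be identified precisely. Replacing $j_0$ by a step function in Eq. (4.1) and using Eq. (3.8) gives

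$$
\mathcal P_{\rm tree}(k)=T_N\big[(Df)^2\big](\phi_*),\qquad k=k_\sigma(N).\tag{4.5}
$$

This is the forward counterpart of the formula of Ref. [7]. At every order, it replaces $|\mathbf q_1+\dots+\mathbf q_n|$ by the largest of the $q_i$.

**Decoupling of Small Scales**

By Eq. (3.8), the terms $n\ge2$ whose hardest mode exits at time $N$ have total weight

$$
\Delta(N)=\mathcal P_{\rm tree}-\Gamma_1^2={\rm Var}\big\{\mathbf 1_{\mathcal N>N}\,Df[\varphi(N)]\big\}.
$$

Fix $\mathbf q_1,\dots,\mathbf q_{n-1}$. The total momentum is then uniform on a sphere of radius $q_n$. A ball of radius $K<q_n$ cuts from this sphere a cap that is smaller than a hemisphere and has base radius at most $K$. The cap covers a fraction at most $\tfrac12\big[1-(1-K^2/q_n^2)^{1/2}\big]\le K^2/q_n^2$ of the sphere. Hence, for every $K$,

$$
0\le\int_0^K\big[\mathcal P_\zeta-\Gamma_1^2\big]\frac{dk}{k}\le\int_0^\infty\Delta(N)\min\!\left[1,\frac{K^2}{k_\sigma^2(N)}\right]dN .\tag{4.6}
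$$

For any time $N_{\rm m}$, the right-hand side is at most

$$
\int_0^{N_{\rm m}}\Delta\,dN+\frac{K^2}{k_\sigma^2(N_{\rm m})}\,\langle\delta\mathcal N^2\rangle .\tag{4.7}
$$

However strong the diffusion after $N_{\rm m}$, the power it transfers to wavenumbers below $K$ is bounded by the last term. The functions $\Gamma_1$ and $\Delta$ at $N<N_{\rm m}$ involve only the evolution up to $N_{\rm m}$ and $f'$. By Eq. (3.2), $f'(\phi)$ depends on the potential beyond the interval between $\phi$ and $\bar\phi$ only through the number $\bar\phi$.

**Classical Limit**

Let $v=\varepsilon\hat v$ with $\hat v'>0$ on $[\phi_1,\phi_2]$, and let $\varepsilon\to0$. The classical duration $f_{\rm cl}(\phi)=\int_{\phi_1}^\phi v/v'$ is independent of $\varepsilon$ and satisfies $Lf_{\rm cl}=-1+vf_{\rm cl}''$. Itô's lemma gives

$$
\mathcal N=f_{\rm cl}(\phi_*)-f_{\rm cl}[\varphi(\mathcal N)]+\int_0^{\mathcal N}vf_{\rm cl}''\,dN+\int_0^{\mathcal N}Df_{\rm cl}\,dW .\tag{4.8}
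$$

Averaging shows that $f$ is bounded uniformly for small $\varepsilon$, and so is $\langle\mathcal N^2\rangle\le2(\max f)^2$.

The second term vanishes unless inflation ends at $\phi_2$. This has probability $\int_{\phi_1}^{\phi_*}e^{-1/v}\big/\int_{\phi_1}^{\phi_2}e^{-1/v}$ [4], which is exponentially small. The second and third terms are thus $O(\varepsilon)$ in root mean square, and the last is $O(\sqrt\varepsilon)$.

It follows that $\mathcal N\to N_{\rm cl}=f_{\rm cl}(\phi_*)$ in mean square. By Gronwall's inequality, $\varphi$ also tends in probability to the classical trajectory $\phi_{\rm cl}$. The Itô isometry then shows that $\zeta-\int_0^{N_{\rm cl}}Df_{\rm cl}(\phi_{\rm cl})\,dW$ has mean square $o(\varepsilon)$.

The integral just subtracted is a pure $n=1$ term. Hence $\int(\Gamma_1-Df_{\rm cl}\mathbf 1_{N<N_{\rm cl}})^2dN$ and $\sum_{n\ge2}w_n$ are both $o(\varepsilon)$, and

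$$
\int|\mathcal P_\zeta-\mathcal P_{\rm cl}|\,d\ln k=o(\varepsilon),\qquad\mathcal P_{\rm cl}=\frac{2v^3}{v'^2}\bigg|_{\phi_{\rm cl}(N)}\mathbf 1_{0<N<N_{\rm cl}} ,\tag{4.9}
$$

where $k=k_\sigma(N)$. This is the standard spectrum, which is itself of order $\varepsilon$.

### 4.2 Bispectrum and Higher Correlation Functions

Let $\zeta^{(n)}$ be the $n$-th term of the expansion (3.3). It has finite moments of all orders [16], as does $\zeta$. By Hölder's inequality, a joint cumulant of such variables, seen as a function of one argument $X$, equals $\langle XY\rangle$ for some square-integrable $Y$. Orthogonality and the Cauchy–Schwarz inequality give

$$
\sum_n\big|\langle\zeta^{(n)}Y\rangle\big|\le\langle\zeta^2\rangle^{1/2}\langle Y^2\rangle^{1/2}.
$$

We may therefore expand the arguments of an $m$-point cumulant one after another, and each sum converges absolutely at its own stage. The same holds for fields smeared with test functions.

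Each resulting term is given by Wick's theorem for multiple Wiener integrals [16]. It is a sum over connected graphs on $m$ vertices, with $n_{ab}$ lines between vertices $a\ne b$ and no line from a vertex to itself. Vertex $a$ has $n_a=\sum_bn_{ab}$ legs.

A graph represents $\prod_an_a!/\prod_{a<b}n_{ab}!$ pairings. The numerator cancels against the factors $1/n_a!$ that arise when the time orderings are removed. By Eq. (2.1), each line carries the measure $d^3q/(4\pi q^3)$. For $\zeta_{\mathbf k}=\int d^3x\,e^{-i\mathbf k\cdot\mathbf x}\zeta(\mathbf x)$ we obtain

$$
\boxed{\begin{aligned}\langle\zeta_{\mathbf k_1}\cdots\zeta_{\mathbf k_m}\rangle_c=\sum_{n_1}\cdots\sum_{n_m}\sum_{\rm graphs}&\frac1{\prod_{a<b}n_{ab}!}\int\prod_{l}\frac{d^3q_l}{4\pi q_l^3}\\&\times\prod_{a=1}^m(2\pi)^3\,\delta\Big(\mathbf k_a-\sum_{l\ni a}\pm\mathbf q_l\Big)\,\Gamma_{n_a}\big(\{q_l\}_{l\ni a}\big).\end{aligned}}\tag{4.10}
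$$

Each line $l$ is given an orientation, which fixes the signs. The sums over the $n_a$ are iterated, with the innermost performed first, and the equality holds between distributions. No restriction is placed on the shape of the momentum polygon.

The same calculation gives the full joint distribution at $m$ points. Let $\chi_\omega$ solve $(L+i\omega)\chi_\omega=0$, with $\chi_\omega=1$ at the endpoints. Itô's lemma gives

$$
e^{i\omega\mathcal N}=\chi_\omega(\phi_*)+\int_0^{\mathcal N}e^{i\omega N}D\chi_\omega\,dW .
$$

The vertices of $e^{i\omega\mathcal N}$ are thus those of Eq. (3.6), with $Df$ replaced by $e^{i\omega N_n}D\chi_\omega$. Using a different $\omega$ at each point, the graph rules yield the joint characteristic function.

**Classical Limit**

The lowest-order graphs for the bispectrum give

$$
B_\zeta\supset\frac{4\pi^4}{k_1^3k_2^3}\,\Gamma_1(k_1)\Gamma_1(k_2)\Gamma_2(k_1,k_2)+2\text{ permutations}.
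$$

The following leading-order evaluation is a check, and none of our results relies on it. Suppose that the soft mode in Eq. (3.9) exits in a drift-dominated region. Then $T_{N_{\rm s}}$ evaluates on the classical trajectory, $\nu_\phi$ concentrates at $\phi$, and the last term is exponentially small. One finds $\Gamma_2(q,k)\simeq-\Gamma_1(q)\,d\Gamma_1(k)/d\ln k$ for $q<k$. In the squeezed limit this gives $f_{\rm NL}=\tfrac5{12}(1-n_{\rm S})$, which is Maldacena's relation [18].

### 4.3 Short Distances

We now determine the behaviour as $r\to0$ of

$$
S_p(r)=\langle|\zeta(\mathbf x)-\zeta(\mathbf y)|^p\rangle,\qquad p=1,2,\dots
$$

In the variable $u=\int_{\phi_1}^\phi d\phi/\sqrt{2v}\in[0,\ell]$, one has $D=\partial_u$, and Eq. (1.1) becomes

$$
du=\beta(u)\,dN+dW,\qquad\beta=-\frac{v'}{\sqrt{2v}}\left(\frac1v+\frac12\right).\tag{4.11}
$$

We extend $\beta$ to a smooth, compactly supported function on the real line, so that trajectories continue past the end of inflation.

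Let $\theta=\min[\mathcal N(\mathbf x),\mathcal N(\mathbf y)]$. After $\theta$, the surviving trajectory is an ordinary solution of Eq. (4.11). The strong Markov property gives

$$
S_p(r)=\big\langle M_p[u_{\mathbf x}(\theta)]+M_p[u_{\mathbf y}(\theta)]\big\rangle ,\tag{4.12}
$$

where one of the two terms always vanishes. A related comparison of exit times was used by Dokuchaev [19].

The pair of noises can be realised as $W_{\mathbf x}=W$ and $dW_{\mathbf y}=\rho\,dW+\sqrt{1-\rho^2}\,dB$, with $\rho=j_0(k_\sigma r)$ and $B$ an independent Brownian motion. On bounded time intervals, $(1-\rho)/r\to0$ and $\sqrt{1-\rho^2}/r\to k_\sigma/\sqrt3$ uniformly. By the inequalities of Doob and Gronwall, $(u_{\mathbf y}-u_{\mathbf x})/r$ converges in probability, uniformly on such intervals, to the solution of

$$
dJ=D\beta(u_{\mathbf x})\,J\,dN+\frac{k_\sigma}{\sqrt3}\,dB,\qquad J(0)=0 .\tag{4.13}
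$$

Conditionally on $W$, $J(\mathcal N)$ is a centred Gaussian variable with variance

$$
\mathcal G^2=\frac13\int_0^{\mathcal N}dN\,k_\sigma^2(N)\exp\left\{2\int_N^{\mathcal N}D\beta[u(N')]\,dN'\right\}.\tag{4.14}
$$

Almost surely, $u_{\mathbf x}$ crosses an endpoint immediately after first touching it. Its exit time is therefore continuous under uniform perturbations of the path, and $\theta\to\mathcal N(\mathbf x)$ in probability.

At time $\theta$, one trajectory is at an endpoint and the other is a distance $|u_{\mathbf y}-u_{\mathbf x}|$ from it. Since $M_p$ is smooth and vanishes there, the quantity averaged in Eq. (4.12), divided by $r$, converges in probability to $|DM_p[u(\mathcal N)]|\,|J(\mathcal N)|$.

This ratio is also bounded by a constant times $|u_{\mathbf y}-u_{\mathbf x}|(\theta)/r$. Appendix A shows that, if $\Lambda_1>1$, the latter has a moment of some order $s>1$ that stays bounded as $r\to0$. The limit and the average can then be exchanged, and for $\Lambda_1>1$

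$$
\boxed{\;\lim_{r\to0}\frac{S_p(r)}{r}=A_p,\qquad A_p=\sqrt{\frac2\pi}\,\Big\langle\big|DM_p[u(\mathcal N)]\big|\;\mathcal G\Big\rangle .\;}\tag{4.15}
$$

The coefficient is an average over single trajectories. It is finite by the same moment bound. It is strictly positive because $LM_p<0$ inside the interval, so $DM_p$ cannot vanish at an endpoint (Hopf's lemma).

To pass to Fourier space, average $S_2(|\mathbf x|)=2[\xi(0)-\xi(|\mathbf x|)]$ over a Gaussian vector $\mathbf x$ with variance $2t$ per component. Since $S_2(r)/r$ is bounded and $\langle|\mathbf x|\rangle=4\sqrt{t/\pi}$, dominated convergence gives

$$
\int\big(1-e^{-tk^2}\big)\,\mathcal P_\zeta\,d\ln k\sim2A_2\sqrt{t/\pi}\qquad(t\to0).
$$

Karamata's theorem [20] states that, for a finite positive measure $\mu$ on $[0,\infty)$, $\int(1-e^{-tz})\mu(dz)\sim c\sqrt t$ as $t\to0$ is equivalent to $\mu(z,\infty)\sim c/\sqrt{\pi z}$ as $z\to\infty$. With $z=k^2$, it yields

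$$
\boxed{\;\int_K^\infty\mathcal P_\zeta(k)\,\frac{dk}{k}\sim\frac{2A_2}{\pi K}\qquad(K\to\infty,\ \Lambda_1>1).\;}\tag{4.16}
$$

By contrast, the eigenfunction expansion of Eq. (4.5) gives $\mathcal P_{\rm tree}\propto k^{-\Lambda_1}$ at large $k$.

For $\Lambda_1<1$, appendix A.2 shows that $S_2(r)$ lies between two positive multiples of $r^{\Lambda_1}$ at small $r$. The exponent of $S_2$ is therefore $\min(1,\Lambda_1)$, leaving aside the borderline case $\Lambda_1=1$.

### 4.4 Discussion

The mean final volume is proportional to $\langle e^{3\mathcal N}\rangle$, and is finite only if $\Lambda_1>3$ [9]. In every such model, the tree approximation therefore has the wrong ultraviolet exponent, and underestimates the tail by a factor that grows faster than $K^2$.

Linear scaling of all the $S_p$ is characteristic of a field with jumps, and a $1/K$ tail is known in that context as Porod's law [21]. The derivation shows its origin. When inflation ends at $\mathbf x$, the field at a neighbouring point is a distance of order $r$ from the endpoint. With probability of order $r$, it diffuses away and goes on inflating for a finite time. In the tree approximation the two trajectories coincide until they split, so this cannot happen.

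A flat well provides an explicit example. Here $\beta=0$, $\ell=(\phi_2-\phi_1)/\sqrt{2v}$ and $f=u(\ell-u)$. Normalising in the variable $u$, the ingredients of Eq. (3.7) are

$$
\psi_j=\sqrt{\frac2\ell}\sin\frac{j\pi u}{\ell},\qquad\Lambda_j=\frac{j^2\pi^2}{2\ell^2},\qquad D_{ij}=\frac{4ij}{\ell(i^2-j^2)},\qquad d_j=\sqrt{\frac2\ell}\,\frac{2\ell^2}{j\pi}.
$$

The formula for $D_{ij}$ holds for odd $i+j$ and that for $d_j$ for even $j$; the other entries vanish. Since $|DM_2|=\ell^3/3$ at both ends,

$$
A_2=\frac{k_0\,\ell^3}{3\sqrt{3\pi}}\Big\langle\sqrt{e^{2\mathcal N}-1}\Big\rangle .
$$

This is finite precisely when $\Lambda_1>1$.

If the field starts at the centre of the well, or of any symmetric hilltop, all odd vertices vanish by parity. There is then no linear term. The entire spectrum comes from the terms for which the tree approximation misassigns the momentum.

Two limitations should be kept in mind. First, our scales are comoving. The effect of small-scale diffusion on large scales found in Ref. [7] arises from counting $e$-folds backwards from the end of inflation, and does not conflict with Eq. (4.6). We have not re-expressed our results in terms of proper distances on the final surface.

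Second, we have solved the standard stochastic model, which omits gradient interactions [22] as well as memory effects and non-Gaussian noise [23]. The tail (4.16) extends to wavelengths shorter than the coarse-graining radius at the end of inflation, where these effects may smooth the jumps. It is a property of the model, which a lattice calculation must reproduce in the continuum limit, and not by itself an observational prediction.

## 5 Conclusion

We have computed all correlation functions of the curvature perturbation in single-field slow-roll stochastic inflation, at arbitrary momenta and with the full spatial covariance of the noise. They are convergent series in the vertices (3.6), which require only the one-point Fokker–Planck problem. The variance of Ref. [4] appears as a sum rule. The tree spectrum is obtained by replacing the total momentum of each term by its largest constituent.

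The exact solution bounds the transfer of power from small to large comoving scales, and gives an exact dilatation identity for soft vertices. It also shows that, for $\Lambda_1>1$, the short-distance statistics follow a linear law that branching trajectories cannot reproduce. Natural next steps are to include several fields and to use the joint distributions of section 4.2 for statistics at fixed proper distance.

## Appendix A. How far apart are two neighbouring trajectories when inflation ends?

### A.1 A Moment Bound

Let $u$ and $\tilde u$ solve Eq. (4.11) from the same point, with noises obeying $\langle dW\,d\tilde W\rangle=\rho(N)\,dN$. Assume that $\rho$ is deterministic and that

$$
1-\rho\le a^2,\qquad a(N)=a_0e^{\kappa N},\qquad a_0>0,\quad\kappa\in\{0,1\}.
$$

Let $\theta$ be the first time either trajectory leaves $(0,\ell)$. We show that there are constants $s_0>1$ and $C$, depending only on the potential, such that for $1\le s\le s_0$ and $T\le\infty$

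$$
\big\langle|\tilde u-u|^s[\min(\theta,T)]\big\rangle\le Ca_0^s\left[1+\int_0^Te^{\kappa sN}\,{\rm Prob}(\mathcal N>N)\,dN\right].\tag{A.1}
$$

Define $Z(u)$ by $Z'=\exp(-2\int^u\beta)$, so that $LZ=0$. In this appendix, primes denote derivatives with respect to $u$. On $[0,\ell]$, $Z'$ is Lipschitz and bounded away from zero. Thus $X=Z(\tilde u)-Z(u)$ is comparable to $\tilde u-u$, and it has no drift:

$$
dX=Z'(\tilde u)\,d\tilde W-Z'(u)\,dW .
$$

Set $R=(X^2+a^2)^{1/2}$. Using $1-\rho\le\min(2,a^2)\le\sqrt2\,a$, the quadratic variations satisfy

$$
\begin{aligned}
\frac{(dX)^2}{dN}&=[Z'(\tilde u)-Z'(u)]^2+2(1-\rho)Z'(\tilde u)Z'(u)\le CR^2,\\
\left|\frac{dX\,du}{dN}\right|&=|\rho Z'(\tilde u)-Z'(u)|\le CR .
\end{aligned}
$$

For $1\le s\le2$, the function $F=R^s$ of $X$ and $N$ obeys

$$
|\partial_XF|\le2R^{s-1},\qquad\partial_X^2F=sR^{s-4}\big[a^2+(s-1)X^2\big],\qquad\partial_NF=\kappa s\,a^2R^{s-2}.
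$$

Since $a^2R^{s-2}\le a^s$, the drift of $F$ is at most $C_1[a^s+(s-1)R^s]$.

To absorb the second term, multiply $F$ by $h(u)=1+e^{\lambda\ell}-e^{\lambda u}\ge1$. By Itô's lemma, the drift of $hF$ is at most

$$
C_1h\,\big[a^s+(s-1)R^s\big]+R^s\left[\tfrac12h''+C_2|h'|\right],
$$

where $C_1$ and $C_2$ do not depend on $s$, $\lambda$ or $a_0$.

Choose $\lambda>0$ with $\lambda^2/2-C_2\lambda\ge1$, so that the last bracket is at most $-1$. Then choose $s_0\in(1,2]$ with $C_1(s_0-1)\max h\le1$. For $s\le s_0$, the terms in $R^s$ have a non-positive sum, and the drift of $hF$ is at most $Ca^s$.

We now integrate up to $\min(\theta,T)$ and average. Using $F(0)=a_0^s$ and $\theta\le\mathcal N$, we obtain Eq. (A.1) for finite $T$. The case $T=\infty$ follows from Fatou's lemma.

### A.2 Consequences

Recall that ${\rm Prob}(\mathcal N>N)\le Ce^{-\Lambda_1N}$. Also, Eq. (4.12) holds for any $\rho$, and implies

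$$
\langle(\mathcal N-\tilde{\mathcal N})^2\rangle\le C\,\langle|\tilde u-u|(\theta)\rangle .\tag{A.2}
$$

For the noise (2.2), $1-j_0(z)\le z^2/6$, so we can take $a_0=k_0r$ and $\kappa=1$.

**If $\Lambda_1>1$.** Choose $1<s<\min(s_0,\Lambda_1)$ and $T=\infty$. The integral in Eq. (A.1) converges, so $\langle|\tilde u-u|^s(\theta)\rangle\le C(k_0r)^s$. This is the bound used to prove Eq. (4.15).

**If $\Lambda_1<1$.** Choose $s=1$ and $T=-\ln(k_0r)$. On the event $\theta>T$, bound $|\tilde u-u|$ by $\ell$. Equations (A.1) and (A.2) then give $S_2(r)\le C(k_0r)^{\Lambda_1}$.

For the converse, note that $|j_0(z)|\le1/2$ for $z\ge2$. Equations (4.1) and (3.8) imply

$$
S_2(r)=2\sum_n\int\Gamma_n^2\Big[1-\prod_ij_0(q_ir)\Big]\ge\int_{2/r}^\infty\mathcal P_{\rm tree}\,d\ln k .
$$

At small $r$, the right-hand side is asymptotic to a positive multiple of $(k_0r)^{\Lambda_1}$, because $\psi_1$ does not change sign and $(Df)^2\ge0$.

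**Rate of convergence of the series.** Take the constant correlation $\rho=1-1/n$, with $a_0=n^{-1/2}$, $\kappa=0$ and $s=1$. The Itô isometry and Eqs. (A.1) and (A.2) give, for any $\Lambda_1$,

$$
2\sum_jw_j\,(1-\rho^j)=\langle(\mathcal N-\tilde{\mathcal N})^2\rangle\le Cn^{-1/2}.
$$

For $j\ge n$, one has $1-\rho^j\ge1-e^{-1}$. Hence $\sum_{j\ge n}w_j=O(n^{-1/2})$, as stated in Eq. (4.4).

## References

[1] A. A. Starobinsky, Lect. Notes Phys. 246 (1986) 107.

[2] A. A. Starobinsky and J. Yokoyama, Phys. Rev. D 50 (1994) 6357, astro-ph/9407016.

[3] T. Fujita, M. Kawasaki, Y. Tada and T. Takesako, arXiv:1308.4754.

[4] V. Vennin and A. A. Starobinsky, *Correlation Functions in Stochastic Inflation*, arXiv:1506.04732.

[5] C. Pattison, V. Vennin, H. Assadullahi and D. Wands, arXiv:1707.00537.

[6] J. M. Ezquiaga, J. García-Bellido and V. Vennin, arXiv:1912.05399.

[7] K. Ando and V. Vennin, *Power spectrum in stochastic inflation*, arXiv:2012.02031.

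[8] Y. Tada and V. Vennin, arXiv:2111.15280.

[9] C. Animali and V. Vennin, arXiv:2402.08642.

[10] K. Miyamoto and Y. Tada, *Calculating the squeezed bispectrum in stochastic inflation by Monte Carlo simulation*, arXiv:2609.02076.

[11] Y. Mizuguchi, T. Murata and Y. Tada, arXiv:2405.10692; T. Murata and Y. Tada, arXiv:2603.04850.

[12] H. Veermäe, *A non-perturbative framework for N-point functions of locally non-Gaussian fields*, arXiv:2602.10151.

[13] F. Bernardeau, M. Crocce and R. Scoccimarro, arXiv:0806.2334.

[14] A. Yu. Veretennikov and N. V. Krylov, Math. USSR-Sb. 29 (1976) 239.

[15] G. V. Riabov, arXiv:1511.08028.

[16] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press (1997), chapters 2, 5 and 7.

[17] L. R. G. Treloar, Trans. Faraday Soc. 42 (1946) 77.

[18] J. Maldacena, astro-ph/0210603.

[19] N. Dokuchaev, *On first exit times for homogeneous diffusion processes*, math/0102099.

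[20] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press (1987), Corollary 8.1.7.

[21] A. J. Bray, Adv. Phys. 43 (1994) 357.

[22] V. Briaud, R. Kawaguchi and V. Vennin, arXiv:2509.05124.

[23] D. Cruces and T. Kuroda, arXiv:2611.15050.
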